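# From ribbons to riggings for arbitrary rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schilling gave a statistic-preserving bijection between ribbon tableaux and rigged configurations when the core is empty and the quotient consists only of rows or only of columns. We construct such a bijection for arbitrary rectangles and for a range of cores, at the level of Schur coefficients. The range includes LLT polynomials that are not generalized Kostka polynomials. For these, cospin corresponds to a new deformation of cocharge, which gives a positive fermionic formula. We also classify all shapes for which ordinary cocharge works. The bijection is recursive and uses the involution principle.

## 1. Results

### 1.1 Ribbon tableaux

Let $\beta=(\beta^1,\dots,\beta^L)$ be a tuple of skew diagrams. A cell $(i,j)$ of $\beta^k$ has content $j-i$ and adjusted content $\tilde c=j-i+(k-1)/L$. Let $\mathrm{Tab}_n(\beta)$ be the set of semistandard fillings with entries at most $n$. An *inversion* of $T$ is a pair of cells $(u,v)$ with
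$$0<\tilde c(v)-\tilde c(u)<1\quad\text{and}\quad T(u)>T(v).$$

The Stanton–White correspondence identifies the $L$-ribbon tableaux [LLT] of a given skew shape with the fillings of its quotient $\beta$. Cospin becomes $\mathrm{inv}-\min\mathrm{inv}$ [HHLRU, §5]. The LLT polynomial is $G_\beta=\sum_Tq^{\mathrm{cospin}\,T}x^T$.

When $\beta^k$ is a rectangle, let $r_k$ be its height, $s_k$ its width, and $d_k$ the content of its top left cell. The case of empty core is $d_1=\dots=d_L=0$.

### 1.2 Rigged configurations

Let $R$ be a list of rectangles of sizes $r_k\times s_k$, and let $\lambda\vdash\sum r_ks_k$. A *configuration* is a sequence of partitions $\nu^{(1)},\nu^{(2)},\dots$ with
$$|\nu^{(a)}|=\sum_{j>a}\lambda_j-\sum_ks_k\max(r_k-a,0)$$
such that all the vacancy numbers
$$p_i^{(a)}=\sum_{k:\,r_k=a}\min(i,s_k)+Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})+Q_i(\nu^{(a+1)})$$
are nonnegative. Here $Q_i$ counts the cells in the first $i$ columns, and $\nu^{(0)}=\emptyset$.

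Let $m_i^{(a)}$ be the number of parts of $\nu^{(a)}$ equal to $i$, and $\alpha_i^{(a)}$ the length of its $i$th column. A *rigging* chooses, for each $(a,i)$, integers
$$p_i^{(a)}\ge J^{a,i}_1\ge\dots\ge J^{a,i}_{m}\ge0,\qquad m=m_i^{(a)}.$$
Write $\mathrm{RC}(\lambda,R)$ for the set of rigged configurations $(\nu,J)$. Put
$$\mathrm{cc}(\nu)=\sum_{a,i}\alpha_i^{(a)}\big(\alpha_i^{(a)}-\alpha_i^{(a+1)}\big),\qquad \mathrm{cc}(\nu,J)=\mathrm{cc}(\nu)+\sum J^{a,i}_j,$$
$$M_R=\sum_\lambda s_\lambda\sum_{(\nu,J)\in\mathrm{RC}(\lambda,R)}q^{\mathrm{cc}(\nu,J)}.$$
The Schur coefficients of $M_R$ are the generalized Kostka polynomials [KSS].

### 1.3 Previous work

Schilling [Sch1] treats the empty core with all $r_k=1$ or all $s_k=1$. Her "ribbon rigged configurations" describe monomial coefficients. In [Sch2] she asks for a direct bijection from them to the unrestricted rigged configurations of [Sch2, DS]. This was proposed as a route to the conjecture $G_\beta=M_R$ for rectangles [KS, SW].

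Grojnowski and Haiman [GH] proved that identity algebraically, under a monotonicity condition on the corner contents. Their condition includes the empty core with decreasing widths; see [Lee, §5.1] for the statement. Keating [Kea] gave a criterion for exchanging two components of an LLT polynomial.

Other positive combinatorial expansions are known for $L\le3$ [Bla], for tuples on two or three adjacent diagonals [Lee, Mil], for melting lollipops [HNY], and for triangle-free tuples of rows [Tom].

### 1.4 New results

The *centre* $\gamma_k$ of a rectangle $\beta^k$ is the mean of its adjusted contents. Two rectangles are *close* if
$$|\gamma_k-\gamma_l|<1+\tfrac12\big(|r_k-r_l|+|s_k-s_l|\big),$$
and *far* otherwise. A tuple of rectangles is **compact** if

- any two rectangles of different shapes are close, and
- any two rectangles of the same shape satisfy $|\gamma_k-\gamma_l|<2$.

If the core is empty, all pairs are close.

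Fix a compact tuple and a shape $r\times s$, occurring $L_{r,s}$ times. Each far pair of this shape has a left and a right member, according to their centres. No rectangle plays both roles. Order the left members from the left and the right members from the right. The far pairs then form a Young diagram.

Let $\mu^{r,s}$ be this diagram or its transpose, chosen so that
$$2\ell(\mu^{r,s})\le L_{r,s}.\tag{1}$$
Such a choice exists, and any such choice may be used. The *slots* of $(\nu,J)$ at $(r,s)$ are the numbers
$$t_j=j+p_s^{(r)}-J_j^{r,s}.$$
Define
$$\mathrm{cc}_\beta(\nu,J)=\mathrm{cc}(\nu,J)-\sum_{r,s}\ \sum_{t\text{ a slot at }(r,s)}\mu^{r,s}_t .$$

**Theorem 1.** *Let $\beta$ be a compact tuple with list of shapes $R$, and let $n>\max r_k$. The construction in §§2–6 gives a bijection*
$$\mathrm{Tab}_n(\beta)\longrightarrow\bigsqcup_\lambda \mathrm{SSYT}_n(\lambda)\times \mathrm{RC}(\lambda,R),\qquad T\mapsto(P,(\nu,J)),$$
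*with $x^T=x^P$ and $\mathrm{cospin}(T)=\mathrm{cc}_\beta(\nu,J)$. Consequently*
$$G_\beta=\sum_\lambda s_\lambda\sum_\nu q^{\mathrm{cc}(\nu)}\prod_{r,s}q^{-\binom m2}\,e_m\big(q^{\,p+m-t-\mu_t}:1\le t\le p+m\big),\tag{2}$$
*where $p=p_s^{(r)}$, $m=m_s^{(r)}$, $\mu=\mu^{r,s}$, and $e_m$ is the elementary symmetric polynomial.*

Formula (2) follows from the bijection because the slots form an arbitrary $m$-subset of $\{1,\dots,p+m\}$, and
$$\sum_jJ_j=\sum_j(p+m-t_j)-\binom m2.\tag{3}$$
For $\mu=\emptyset$, the factor in (2) is the usual Gaussian binomial coefficient.

**Theorem 2.** *Let $\beta$ be any tuple of nonempty connected skew diagrams. Then $G_\beta=q^cM_R$ for some $c$ and $R$ if and only if the diagrams are pairwise close rectangles.*

Connectedness is no restriction, since listing the components of a diagram consecutively does not change the inversions.

**Example.** Take three rows of length 2 with $(d_1,d_2,d_3)=(-1,0,0)$. Then $\mu^{1,2}=(2)$. For $\lambda=(4,2)$ the only configuration is $\nu^{(1)}=(2)$, with vacancy number 2. The riggings $0,1,2$ have $\mathrm{cc}=2,3,4$ and $\mathrm{cc}_\beta=2,3,2$. So the coefficient of $s_{42}$ in $G_\beta$ is $2q^2+q^3$.

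**What is new.** To my knowledge, the following three results are new.

1. The bijection for arbitrary rectangles, already for the empty core.
2. Formula (2) in the presence of far pairs, with no bound on the number or size of the rectangles. By Theorem 2 these polynomials lie outside the scope of [GH]. For single cells, the dependence on $\mu$ is that of Lee's linearity theorem [Lee].
3. The classification in Theorem 2. For rows, its necessity also follows from Tom's degree formula [Tom].

When all pairs are close, the bijection passes through crystal paths. Composing with [DS] and [Sch1] therefore links the two kinds of rigged configurations in Schilling's question. Unlike her original bijection, ours uses the involution principle, and I make no claim about its efficiency.

The affine Hecke algebra approach to LLT polynomials comes from [LT, GH, BHMPS], and the path weights below from [BHMPS, CGKM]. The operator in recursion (10) is that of [SZ, DFK].

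## 2. Signed bijections

An expression built from monomials by sums, products and geometric series expands into a set of signed monomials. In all our expressions each monomial occurs finitely often.

A *sijection* [FK] between expressions $A$ and $B$ is a weight-preserving, sign-reversing involution on the terms of $A-B$. If all terms of $A$ and $B$ are positive, it is a bijection.

Sijections can be added and multiplied. One can also extract a coefficient or substitute $x_i\mapsto qx_i$. They compose by the Garsia–Milne rule [GM]: given sijections for $A=B$ and $B=C$, apply the two involutions alternately until the term leaves $B$. Finally, a factor $1+q$ or $1-x_j/x_i$ with $i<j$ can be cancelled from an identity of finite expressions, by multiplying by its inverse geometric series.

The identities in §§3–6 are obtained by these operations from explicit matchings of terms. Operator identities are read one matrix coefficient at a time. Thus each derivation specifies a sijection.

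We write $A\doteq B$ for equality up to a power of $q$, and $\chi$ for the indicator of a statement. All intervals are intervals of integers.

## 3. A transfer operator

### 3.1 Diagonal form

Let $\mathcal V_N$ be the free $\mathbb Z[q^{\pm1}]$-module with basis $|a\rangle$, $a\in\mathbb Z^N$, and coordinate functionals $\langle a|$. Define
$$\langle b|V(x)|a\rangle=x^{\sum(b_i-a_i)}\,q^{\sum_{i<j}\#([a_i,b_i]\cap(a_j,b_j])}$$
if $a_i\le b_i$ for all $i$, and let the coefficient be $0$ otherwise.

Let $\tau_i$ act in positions $i,i+1$ as follows, where $c<c'$:
$$\tau|c,c'\rangle=|c',c\rangle,\qquad \tau|c,c\rangle=q|c,c\rangle,\qquad \tau|c',c\rangle=q|c,c'\rangle+(q-1)|c',c\rangle.$$
Also put
$$\rho|a_1,\dots,a_N\rangle=q^{\#\{j:\,a_j<a_1\}}|a_2,\dots,a_N,a_1-1\rangle .$$
For $a\in\mathbb Z^r$, iteration gives
$$\rho^r|a,a'\rangle=q^{\binom r2+\#\{(i,j):\,a'_j<a_i\}}|a',a-(1^r)\rangle.\tag{4}$$

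**Lemma 3.** *$V(x)$ commutes with every $\tau_i$ and with $\rho$.*

*Proof.* Fix all input and output entries outside positions $i,i+1$. Fix also the multisets $\{a\le a'\}$ and $\{b\le b'\}$ of inputs and outputs in those positions. The sum of the indicator functions of the two intervals depends only on these multisets. Hence so does their interaction with the other positions.

Suppose $a'\le b$. The pair itself contributes $q^{b-a'}$, times an extra $q$ if the input is strictly decreasing. So this block of $V$ is a scalar times $v\otimes f$. Here $v$ is the sum of the distinct orderings of $b,b'$, and $f$ takes the value $q$ on a strictly decreasing input and $1$ otherwise. Since $\tau v=qv$ and $f\tau=qf$, the block commutes with $\tau$.

Suppose $a'>b$. The block vanishes unless $a\le b<a'\le b'$. In that case it is a scalar times the map preserving the order of the entries, which commutes with $\tau$.

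Commutation with $\rho$ follows from the identity, valid for $a\le b$ and $a'\le b'$,
$$\begin{aligned}\#([a,b]\cap(a',b'])-\#([a',b']\cap(a-1,b-1])&=\chi(a'<b\le b')-\chi(a\le a'<b)\\&=\chi(a'<a)-\chi(b'<b).\qquad\square\end{aligned}$$

The $\tau_i$ satisfy the braid relations and $(\tau_i-q)(\tau_i+1)=0$. These are finite checks, depending only on the relative order of at most three entries. We fix matchings of their terms once and for all. By (4), $\rho\tau_{i+1}=\tau_i\rho$ and $\rho^2\tau_1=\tau_{N-1}\rho^2$. These are the relations of the extended affine Hecke algebra.

Put
$$Y_i=q^{i-1}\tau_{i-1}^{-1}\cdots\tau_1^{-1}\rho^{-1}\tau_{N-1}\cdots\tau_i .$$
We use the following standard facts, obtained by substitution in the relations [Mac2, Ch. 3–4].

- The $Y_i$ commute.
- $\tau_i$ commutes with $Y_i+Y_{i+1}$, with $Y_iY_{i+1}$, and with $Y_j$ for $j\ne i,i+1$.
- The following two identities hold:

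$$(1+\tau_i)(Y_i-qY_{i+1})=(Y_{i+1}-qY_i)(\tau_i-q),\tag{5}$$
$$(Y_1\cdots Y_r)^{-1}=q^{-\binom r2}W\rho^r.\tag{6}$$

Here $W$ is the product of the $\tau_i^{-1}$ along a reduced word moving the last $r$ positions to the front.

Each term of $Y_i|a\rangle$ is obtained by permuting the entries of $a$ and raising one of them by $1$. We also have two locality rules.

**(L1)** If $a_1\le\min a'$, then $Y_1^{-1}|a_1,a'\rangle=|a_1-1,a'\rangle$, and $Y_j|a_1,a'\rangle=|a_1\rangle\otimes Y_{j-1}|a'\rangle$ for $j\ge2$.

**(L2)** If $a\in\mathbb Z^r$ and $\max a<\min a'$, then $Y_i|a,a'\rangle=(Y_i|a\rangle)\otimes|a'\rangle$ for $i\le r$.

The first part of (L1), and (L2), follow from $\tau|c,c'\rangle=|c',c\rangle$ for $c<c'$. The second part of (L1) follows from
$$\tau_1^{-1}\rho^{-1}|a_1,a'\rangle=q^{-1}|a_1\rangle\otimes\rho^{-1}|a'\rangle.$$

**Lemma 4.** $V(x)=\prod_{i=1}^N(1-xY_i)^{-1}$.

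*Proof.* Let $a_1\le\min a'$. By Lemma 3 and (L1),
$$(Y_1^{-1}-x)V(x)|a_1,a'\rangle=V(x)|a_1-1,a'\rangle-xV(x)|a_1,a'\rangle .$$
The terms with $b_1\ge a_1$ cancel in pairs, leaving $|a_1-1\rangle\otimes V(x)|a'\rangle$. Hence
$$(1-xY_1)V(x)|a_1,a'\rangle=|a_1\rangle\otimes V(x)|a'\rangle.\tag{7}$$
By (L1) and induction on $N$, the operator $\prod_i(1-xY_i)V(x)$ fixes $|a\rangle$ whenever $a$ is weakly increasing. This operator commutes with the $\tau_i$. Every basis vector is obtained from a weakly increasing one by applying $\tau_i$'s. ∎

In particular the operators $V(x)$ commute with one another. Put
$$V(X)=V(x_1)\cdots V(x_n),\qquad C(u)=V(qu)V(u)^{-1}=\prod_i\frac{1-uY_i}{1-quY_i}.$$

**Lemma 5.** *Let $v\in\mathcal V_{N-r}$ involve only entries at least $a$. Suppose $b_1\ge\dots\ge b_r\ge a$, and that no entry of $b'$ exceeds $b_r$. Then for every polynomial $f$,*
$$\langle b,b'|f(Y_1,\dots,Y_r)\big(|a^r\rangle\otimes v\big)=\Big[\prod_i z_i^{b_i-a}\Big]\,f(z)\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i}\,\langle b'|C(z_1^{-1})\cdots C(z_r^{-1})v .$$
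*Here $|a^r\rangle=|a,\dots,a\rangle$, brackets denote a coefficient, and the fractions are expanded in $z_j/z_i$.*

*Proof.* First let $r=1$. By (7),
$$\langle b_1,b'|(1-uY_1)^{-1}\big(|a\rangle\otimes v\big)=\langle b_1,b'|V(u)\big(|a\rangle\otimes V(u)^{-1}v\big)=u^{b_1-a}\langle b'|C(u)v .$$
The last step holds because $[a,b_1]$ contains all the other intervals. Taking the coefficient of $u^k$ gives the claim for $f=z_1^k$.

For $r>1$, take $f=z_1^kg(z_2,\dots,z_r)$. Use (L1) and the case $r=1$ to remove the first position. This introduces $C(z_1^{-1})$ acting on $\mathcal V_{N-1}$. Its first $r-1$ factors multiply $g$ by $\prod_{j=2}^r(1-z_j/z_1)/(1-qz_j/z_1)$. By (L1), its remaining factors act on $v$ as $C(z_1^{-1})$. Now use induction on $r$. ∎

### 3.2 Antisymmetric vectors and tableaux

Divide the positions into consecutive blocks. Call $v$ *antisymmetric* if $(1+\tau_i)v=0$ whenever $i,i+1$ lie in one block.

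For a finite set $S\subset\mathbb Z$, let $\langle S|$ be the coordinate functional of its decreasing ordering. Put
$$|S\rangle=\sum_{a\text{ an ordering of }S}(-q)^{\#\{i<j:\,a_i<a_j\}}|a\rangle.$$
For a tuple of sets $\mathbf S$, let $|\mathbf S\rangle$ and $\langle\mathbf S|$ be the tensor products.

The equation $(1+\tau_i)v=0$ says two things. The coefficient of an increasing pair in positions $i,i+1$ is $-q$ times that of the decreasing pair. Also, $1+q$ times the coefficient of an equal pair is zero. Thus $|\mathbf S\rangle$ is antisymmetric, and every antisymmetric vector satisfies
$$v=\sum_{\mathbf S}\langle\mathbf S|v\rangle\,|\mathbf S\rangle.\tag{8}$$

For a tuple $\beta$ of rectangles, set
$$S_k=[d_k-r_k,\,d_k-1],\qquad E_k=S_k+s_k,\qquad Z_\beta=\langle\mathbf E|V(X)|\mathbf S\rangle.$$

**Lemma 6.** *$Z_\beta=\sum_{T\in\mathrm{Tab}_n(\beta)}q^{\mathrm{coinv}\,T}x^T$, where $\mathrm{coinv}\,T+\mathrm{inv}\,T$ is independent of $T$.*

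*Proof.* By Lemma 3 and (8), we may apply the $V(x_m)$ one at a time between tuples of sets. In one step, the output $b$ decreases in each block and the input $a$ runs over all orderings.

Suppose $a_i\le b_{i+1}$ for some $i,i+1$ in one block. Take the least such $i$ and exchange $a_i$ and $a_{i+1}$. By the computation in Lemma 3, this is a sign-reversing involution preserving the weight. The surviving terms have $a_i>b_{i+1}\ge a_{i+1}$ in each block. They are exactly the tuples of horizontal strips, and rows in the same block do not interact. So the surviving terms of $Z_\beta$ are the fillings $T$. Define $\mathrm{coinv}\,T$ to be the exponent of $q$.

Consider a row whose letters $m$ occupy the contents $(c_{m-1},c_m]$. Consider also a cell of a later rectangle, with content $c$ and entry $m$. They contribute $\chi(c_{m-1}\le c\le c_m)$ to coinv. They contribute
$$\chi(c_0\le c<c_{m-1})+\chi(c_m<c\le c_n)$$
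to inv. The sum is $\chi(c_0\le c\le c_n)$, which does not depend on $T$. ∎

The proof allows rectangles of width zero. Deleting one changes $Z_\beta$ only by a power of $q$.

Let $T^0$ have the entry $i$ throughout row $i$ of each rectangle. It is the unique filling with the lexicographically largest monomial. We normalize that monomial to have coefficient $1$:
$$F_\beta=q^{-\mathrm{coinv}\,T^0}Z_\beta=\sum_Tq^{\mathrm{inv}\,T^0-\mathrm{inv}\,T}x^T.$$

Write $S\prec S'$ if every element of $S\setminus S'$ is less than every element of $S'\setminus S$. For intervals this means
$$\min S\le\min S'\quad\text{or}\quad\max S\le\max S'.$$

**Lemma 7.** *Let $W$ be the product of the $\tau_i^{-1}$ along a reduced word that moves one block leftwards past the adjacent block. Then*
$$W|A',A\rangle=q^{-\#\{(c',c)\in A'\times A:\ c'\le c\}}|A,A'\rangle+\sum g_{U,U'}|U,U'\rangle.\tag{9}$$
*The sum is over sets with $U\uplus U'=A\uplus A'$ as multisets, $|U|=|A|$, and $\sum U<\sum A$. Consequently:*

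1. *If $S\prec S'$, then $W|S',S\rangle\doteq|S,S'\rangle$.*
2. *If $E'\prec E$, then $\langle E,E'|W\doteq\langle E',E|$ on antisymmetric vectors.*

*Proof.* By the braid relations, $W$ takes antisymmetric vectors to antisymmetric vectors, with the block sizes exchanged. So (8) applies.

A factor $\tau^{-1}$ acting on $|c',c\rangle$ exchanges the entries with coefficient $q^{-\chi(c'\le c)}$. If $c'<c$, it has a second term that leaves them in place. In that term the moving block acquires a smaller entry. This proves (9).

If $S\prec S'$, then $S$ has the least possible sum among the sets $U$ in question. If $E'\prec E$, then $E$ has the greatest possible sum. This gives the two consequences. ∎

## 4. Removing a widest rectangle: tableaux

Let $\delta=(n-1,\dots,0)$ and $\Delta=\sum_{w\in S_n}\mathrm{sgn}(w)x^{w\delta}$. Suppose $s_1\ge s_k$ for all $k$. Put
$$(r,s)=(r_1,s_1),\qquad \kappa=\sum_{k\ge2}s_k\min(r,r_k).$$
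Let $x^{(w)}$ be the list $x_1,\dots,x_n$ with $x_{w(1)},\dots,x_{w(r)}$ multiplied by $q$. A prime on a tuple means that its first component is removed.

**Proposition 8.** *If all $d_k=0$, then*
$$\Delta\,F_\beta=q^{-\kappa}\sum_{w\in S_n}\mathrm{sgn}(w)\,x^{w(\delta+(s^r))}\,F_{\beta'}(x^{(w)}).\tag{10}$$

*Proof.* Put $S=S_1$, $E=E_1$ and $\mathbf Y=Y_1\cdots Y_r$. The operators $\mathbf Y^{\pm1}$ preserve antisymmetric vectors.

For all $h\ge0$ and $k\ge2$, comparing maxima gives $S-h\prec S_k$ and $E_k\prec E+h$. So (4), (6) and Lemma 7 give
$$\mathbf Y^{-1}|S-h,\mathbf S'\rangle\doteq|S-h-1,\mathbf S'\rangle,\qquad \langle E+h,\mathbf E'|\mathbf Y^{-1}\doteq\langle E+h+1,\mathbf E'|,$$
the latter on antisymmetric vectors. Therefore
$$Z_\beta\doteq\langle E+h,\mathbf E'|\,\mathbf Y^{2h}V(X)\,|S-h,\mathbf S'\rangle.\tag{11}$$

Take $h$ large and put $a=-r-h$, so that $S-h=[a,a+r-1]$. We claim that in $\mathcal V_r$,
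$$\prod_{i<j}(Y_i-qY_j)\,|a^r\rangle=|S-h\rangle.\tag{12}$$
The left side is antisymmetric, by (5) and $\tau_i|a^r\rangle=q|a^r\rangle$. Its entries are at least $a$ and have sum $ra+\binom r2$. The only $r$-set with these properties is $S-h$. By Lemma 5, its coefficient is the constant term of $\prod_{i<j}(1-z_j/z_i)$, which is $1$. This proves (12). By (L2), it remains true after tensoring with $|\mathbf S'\rangle$.

Substitute (12) into (11). By Lemma 4 and (L1), we may apply Lemma 5, coefficientwise in $x$, with
$$v=V(X)|\mathbf S'\rangle,\qquad f=(z_1\cdots z_r)^{2h}\prod_{i<j}(z_i-qz_j)\prod_{i,m}(1-x_mz_i)^{-1}.$$
Here $b_i-a=s+r-i+2h$. The denominators $1-qz_j/z_i$ cancel, and we obtain
$$Z_\beta\doteq[z_1^s\cdots z_r^s]\ \prod_{i<j}(1-z_j/z_i)\prod_{i,m}(1-x_mz_i)^{-1}\ \Theta(z_1^{-1},\dots,z_r^{-1}),$$
where
$$\Theta(u)=\langle\mathbf E'|C(u_1)\cdots C(u_r)V(X)|\mathbf S'\rangle$$
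is a polynomial in $u$ and $x$.

A monomial $u^\theta$ of $\Theta$ contributes the Jacobi–Trudi determinant $\det(h_{\alpha_i-i+j}(x))$, where $\alpha=(s^r)+\theta$. For every $\alpha\in\mathbb N^n$,
$$\Delta\det(h_{\alpha_i-i+j})=\sum_w\mathrm{sgn}(w)x^{w(\alpha+\delta)}.$$
The proof of this identity in [Mac1, I.3] uses only cancellation of geometric series and multiplicativity of determinants, so it is sijective. Hence
$$\Delta Z_\beta\doteq\sum_w\mathrm{sgn}(w)\,x^{w(\delta+(s^r))}\,\Theta(x_{w(1)},\dots,x_{w(r)}).$$
Since $C(x_i)V(x_i)=V(qx_i)$, the last factor is $Z_{\beta'}(x^{(w)})$. Comparing the lexicographically largest monomials identifies the power of $q$ in (10). ∎

## 5. Removing a widest rectangle: rigged configurations

Let $B^{r,s}$ be the affine type $A_{n-1}^{(1)}$ crystal of $r\times s$ tableaux with entries at most $n$. Put $B_R=B^{r_1,s_1}\otimes\dots\otimes B^{r_L,s_L}$. The operators $e_1,\dots,e_{n-1}$ act on the concatenated row words by the usual bracketing rule. We use the following known facts [Shi, SW, KSS, DS].

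**(K1)** Promotion $\mathrm{pr}$ acts factorwise and satisfies $\mathrm{pr}^n=1$ and $\mathrm{pr}\,e_i=e_{i+1}\mathrm{pr}$, with indices modulo $n$. It changes the weight $(\alpha_1,\dots,\alpha_n)$ to $(\alpha_n,\alpha_1,\dots,\alpha_{n-1})$.

**(K2)** The crystal $B^{r,s}\otimes B^{r',s'}$ is connected. The combinatorial $R$-matrix $b\otimes c\mapsto\tilde c\otimes\tilde b$ commutes with all $e_i$ and with $\mathrm{pr}$.

**(K3)** Let $H(b\otimes c)$ be $\min(r,r')\min(s,s')$ minus the number of cells of the Schensted product $b\cdot c$ to the right of column $\max(s,s')$. When $e_i(b\otimes c)$ is defined, put
$$\theta_i=\chi(e_i\text{ acts on }c\text{ in }b\otimes c)-\chi(e_i\text{ acts on }\tilde c\text{ in }\tilde c\otimes\tilde b).$$
Then applying $e_i$ changes $H$ by $-\chi(i=0)\,\theta_i$.

**(K4)** Let $b_j^{(i)}$ be the result of moving the factor $b_j$ left to position $i$ by $R$-matrices. The energy
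$$D(b)=\sum_{i<j}H\big(b_i\otimes b_j^{(i+1)}\big)$$
is invariant under $e_1,\dots,e_{n-1}$. Send $b$ to its insertion tableau together with the rigged configuration of the highest weight element of its component. This is an explicit weight-preserving bijection
$$B_R\to\bigsqcup_\lambda\mathrm{SSYT}_n(\lambda)\times\mathrm{RC}(\lambda,R)$$
taking $D$ to $\mathrm{cc}$. See [KSS] and [DS, Theorem 4.1].

Put $X_R=\sum_{b\in B_R}q^{-D(b)}x^b$.

**Proposition 9.** *Recursion (10) holds with $X_R,X_{R'}$ in place of $F_\beta,F_{\beta'}$.*

*Proof.* **Step 1: promotion.** Let $m(c)$ count the letters $n$ in $c$. We claim that
$$H(\mathrm{pr}(b\otimes c))-H(b\otimes c)=m(c)-m(\tilde c).$$
Under $e_i$, both sides change by $(\chi(i=0)-\chi(i=n-1))\theta_i$. By connectedness their difference is constant. Both sides sum to zero over $n$ successive promotions, so the constant is zero.

Sum this identity over the terms of $D$. The sum telescopes to
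$$D(\mathrm{pr}\,b)-D(b)=m(b)-\sum_jm(b_j^{(1)}).$$
Let $\eta$ count the letters greater than $n-r$. Iterating $r$ times gives
$$D(\mathrm{pr}^rb)-D(b)=\eta(b)-\sum_j\eta(b_j^{(1)}).\tag{13}$$

**Step 2: the lowest weight tableau.** Let $u\in B^{r,s}$ have the entries $n-r+1,\dots,n$ in every column. Let $c\in B^{r',s'}$ with $s'\le s$.

By Greene's theorem, the size of the first $s$ columns of $u\cdot c$ is the largest size of a union of $s$ strictly decreasing subwords of the concatenated column words. Such a union contains at most $rs$ letters greater than $n-r$, so it omits at least $\eta(c)$ letters. Equality is attained by following each column of $u$ with the letters at most $n-r$ in the corresponding column of $c$. Thus
$$H(u\otimes c)=s'\min(r,r')-\eta(c).$$

With (13), this gives, for $b\in B_{R'}$,
$$D(u\otimes b)=D(b)+\sum_jH(u\otimes b_j^{(1)})=D(\mathrm{pr}^rb)-\eta(b)+\kappa.$$
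The Lascoux–Schützenberger action of $S_n$ preserves $D$. Use it to undo the rotation of weights caused by $\mathrm{pr}^r$. We obtain, bijectively,
$$\sum_{b\in B_{R'}}q^{-D(u\otimes b)}x^b=q^{-\kappa}X_{R'}(x_1,\dots,x_{n-r},qx_{n-r+1},\dots,qx_n).\tag{14}$$

**Step 3: cancellation.** Let $\delta^*=(0,1,\dots,n-1)$. The same action of $S_n$ gives
$$\Big(\sum_w\mathrm{sgn}(w)x^{w\delta^*}\Big)X_R=\sum_{w,b}\mathrm{sgn}(w)\,q^{-D(b)}x^{w(\delta^*+\mathrm{wt}\,b)}.$$
Suppose $b_1\ne u$. Then some prefix of the word of $b_1$ has more letters $i$ than $i+1$, for some $i<n$. The shortest such prefix determines $i$ and ends at the leftmost unmatched $i$.

In the word of $b$, replace the unmatched subword $i^k(i+1)^l$ by $i^{l+1}(i+1)^{k-1}$. At the same time, multiply $w$ on the right by the transposition $(i,i+1)$. This preserves the prefix, the energy and the monomial, and it reverses the sign. So it is an involution cancelling all terms with $b_1\neq u$.

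Apply (14) to the remaining terms, and replace $w$ by $ww_0$, where $w_0$ is the longest permutation. This gives (10). ∎

**Corollary 10.** *If all $d_k=0$ and $s_1\ge\dots\ge s_L$, there is an explicit bijection proving $F_\beta=X_R$.*

*Proof.* Both sides are $1$ for $L=0$. For $L>0$, compose Proposition 8, the bijection for $\beta'$, and Proposition 9. Then cancel $\Delta=x^\delta\prod_{i<j}(1-x_j/x_i)$ as in §2. All terms of $F_\beta$ and $X_R$ are positive, so the resulting sijection is a bijection. ∎

## 6. Proof of Theorem 1

Put
$$K_\beta=\sum_{P,\nu,J}q^{-\mathrm{cc}_\beta(\nu,J)}x^P,$$
summed over the target set of Theorem 1. We construct a sijection $F_\beta=K_\beta$, for every choice of the $\mu^{r,s}$ satisfying (1). We use induction on the number of far pairs.

### 6.1 Moving the rectangles

Allow the adjusted content $y_k$ of the top left cell of $\beta^k$ to be any real number. Then $\gamma_k=y_k+(s_k-r_k)/2$. The hyperplanes $y_k-y_l\in\mathbb Z$ are the *walls*.

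A point off the walls gives a tuple by taking $d_k=\lfloor y_k\rfloor$ and ordering the rectangles by the fractional parts of the $y_k$. Inversions, closeness and compactness depend only on the connected component of the complement of the walls. In particular they are unchanged by a common translation.

Move $y$ along a segment to the position of Corollary 10. Perturb the starting point by $(\varepsilon,\varepsilon^2,\dots,\varepsilon^L)$, with $\varepsilon>0$ small, so that walls are crossed one at a time. At the endpoint all pairs are close. By convexity, the tuple stays compact and close pairs stay close.

At the endpoint, $F=K$ by Corollary 10 and (K4). It remains to carry this identity back across each wall.

After a common translation, a crossing exchanges two adjacent components of the tuple without changing their contents. We omit the other components from the notation. There are two cases.

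### 6.2 The pair is close on the wall

Let the two rectangles have data $(r,s,d)$ and $(r',s',d')$, with $s\ge s'$. On the wall, closeness and the integrality of $d-d'$ give
$$s'-s+\min(0,r-r')\le d-d'\le\max(0,r-r').$$
These inequalities say that $E'\prec E$ and $S\prec S'$. By Lemmas 3 and 7,
$$\langle E,E'|V(X)|S,S'\rangle\doteq\langle E,E'|WV(X)|S',S\rangle\doteq\langle E',E|V(X)|S',S\rangle .$$
So $F$ is unchanged. The far pairs are unchanged, so $K$ is unchanged too.

### 6.3 A far pair becomes close

In the remaining case, compactness forces the two rectangles to have the same shape $r\times s$. On the wall their centres are $\gamma$ and $\gamma+1$.

Let $\beta$ be the tuple before the crossing and $\beta^-$ the tuple after it. Let $\beta^\circ$ be obtained by replacing the pair by rectangles $r\times(s-1)$ and $r\times(s+1)$, both centred at $\gamma+\frac12$ up to a small perturbation. Discard a rectangle of width zero.

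**The new rectangles are close to all others.** They are clearly close to each other. Consider a third rectangle $r''\times s''$ with centre $\gamma''$, and put $\epsilon=\frac12(|r-r''|+|s-s''|)$.

- If $\epsilon>0$, then $\gamma''$ is at distance less than $1+\epsilon$ from both $\gamma$ and $\gamma+1$. Hence $|\gamma''-\gamma-\frac12|<\frac12+\epsilon$.
- If $\epsilon=0$, compactness similarly gives $|\gamma''-\gamma-\frac12|<\frac32$.

In both cases it is close to the new rectangles. So $\beta^-$ and $\beta^\circ$ are compact and have fewer far pairs than $\beta$.

We now prove
$$F_\beta=qF_{\beta^-}+(1-q)F_{\beta^\circ},\qquad K_\beta=qK_{\beta^-}+(1-q)K_{\beta^\circ}.\tag{15}$$

**The relation for $F$.** Let $S,E$ belong to the left rectangle, and put $S^+=S+1$, $E^+=E+1$. Then
$$Z_\beta=\langle E,E^+|V(X)|S,S^+\rangle,\qquad Z_{\beta^-}=\langle E^+,E|V(X)|S^+,S\rangle,$$
$$Z_{\beta^\circ}\doteq\langle E,E^+|V(X)|S^+,S\rangle.$$
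The multiset $E\uplus E^+$ splits into an ordered pair of $r$-sets in exactly two ways. So (9) gives
$$W|S^+,S\rangle=q^{-\binom r2}|S,S^+\rangle,\qquad \langle E,E^+|W=q^{-\binom r2}\langle E^+,E|+g\,\langle E,E^+|,$$
the latter on antisymmetric vectors, where $g=\langle E,E^+|W|E,E^+\rangle$. Since $W$ commutes with $V(X)$,
$$Z_\beta=Z_{\beta^-}+g'Z_{\beta^\circ},\qquad g'\doteq g.$$

Next we compare normalizations. Consider $T^0$ at a letter $m\le r$. For an $r\times s$ rectangle with corner content $d$, the intervals $[a_i,b_i]$ of its rows tile $[d-r,d+s-1]$. So a later rectangle of the same shape contributes to coinv the number of its cells with content in that interval. This number is $rs$ in $\beta^-$ and $rs-1$ in $\beta$. All other pairs contribute equally in the two tuples.

Hence $F_\beta=qF_{\beta^-}+g''F_{\beta^\circ}$ with $g''\doteq g$. The three polynomials have the same leading monomial. Extracting its coefficient gives a sijection $g''=1-q$. This proves the first relation.

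**The relation for $K$.** The crossing pair has the least distance among the far pairs of its shape. It is therefore a corner of $\mu=\mu^{r,s}$, say in row $t$. For $\beta^-$, remove that corner from $\mu$. For $\beta^\circ$, remove its whole row and column, obtaining $\mu^\circ$. Both choices satisfy (1).

Put $p=p_s^{(r)}$ and $m=m_s^{(r)}$. The definition of the vacancy numbers gives, with $p_0^{(r)}=0$,
$$2p-p_{s-1}^{(r)}-p_{s+1}^{(r)}=L_{r,s}+m_s^{(r-1)}-2m+m_s^{(r+1)}.$$
Thus $p+m\ge L_{r,s}/2\ge t$.

Write $K_{\beta^-}=K_1+K_0$, according to whether $t$ is or is not a slot at $(r,s)$. Then $K_\beta=qK_1+K_0$. It remains to show that $K_0=K_{\beta^\circ}$.

Replacing the widths $s,s$ by $s-1,s+1$ lowers $p$ by one. It changes no other vacancy number, no size $|\nu^{(a)}|$, and not $\mathrm{cc}(\nu)$.

If $t$ is not a slot, then $p\ge1$, because $t\le p+m$. Lower every slot greater than $t$ by one. This is a bijection from the $m$-subsets of $\{1,\dots,p+m\}$ avoiding $t$ to the $m$-subsets of $\{1,\dots,p+m-1\}$. Moreover
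$$\mu^\circ_j=\mu_j-1\quad(j<t),\qquad \mu^\circ_{j-1}=\mu_j\quad(j>t).$$
So each slot $j$ keeps its value of $p+m-j-\mu_j$. By (3) the statistic is preserved, and $K_0=K_{\beta^\circ}$.

This proves (15). Composing the two relations with the inductively defined sijections gives $F_\beta=K_\beta$. All terms on both sides are positive. We therefore have a weight-preserving bijection with
$$\mathrm{inv}\,T-\mathrm{inv}\,T^0=\mathrm{cc}_\beta(\nu,J).\tag{16}$$

### 6.4 The left side of (16) is cospin

We must show that $T^0$ minimizes inv. Since inv is a sum over pairs of rectangles, it suffices to treat $L=2$. We have
$$\mathrm{cc}(\nu)=\frac12\sum_i\Big((\alpha_i^{(1)})^2+\sum_{a\ge1}(\alpha_i^{(a)}-\alpha_i^{(a+1)})^2\Big),$$
which is a positive integer unless $\nu$ is empty. For $L=2$, the correction in $\mathrm{cc}_\beta$ is at most $1$, and it is $0$ if $\nu$ is empty. So (16) is nonnegative for every $n$. This completes the proof of Theorem 1. ∎

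## 7. Proof of Theorem 2

If the diagrams are pairwise close rectangles, every $\mu^{r,s}$ is empty. Theorem 1 then gives $G_\beta=M_R$.

Conversely, suppose $G_\beta=q^cM_R$. Setting $q=1$ gives $\prod s_{\beta^k}=\prod s_{R_k}$. Skew Schur functions of connected diagrams are irreducible in $\mathbb Z[h_1,h_2,\dots]$ [RSW, Corollary 6.3]. So, after reordering $R$, we have $s_{\beta^k}=s_{R_k}$ for all $k$.

A skew Schur function contains the Schur function indexed by its sorted row lengths. It also contains the one indexed by the conjugate of its sorted column lengths. Hence $\beta^k$ has $r_k$ rows, $s_k$ columns and $r_ks_k$ cells. It is therefore a rectangle.

By superization [HHL, §10], $\omega\sum_Tq^{\mathrm{inv}\,T}x^T$ enumerates fillings that increase strictly along rows and weakly down columns, with ties also counted as inversions. Its lexicographically largest monomial comes from the single filling $T^1$ with entry $j$ throughout column $j$ of each rectangle. Put
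$$\sigma(\beta)=\mathrm{inv}\,T^1-\mathrm{inv}\,T^0,$$
counting ties in $T^1$ but not in $T^0$. This number is determined by $G_\beta$, and it is unchanged if $G_\beta$ is multiplied by a power of $q$. It is a sum over pairs of rectangles.

Consider an ordered pair with data $(r,s,d)$ and $(r',s',d')$, and put $e=d-d'$. Moving the first rectangle to second place and lowering its contents by one preserves inversions and closeness. It replaces $e$ by $1-e$. So we may assume $e\ge1$.

Let $f(a)$ count the pairs of row indices with $i-i'=a$, and let $g(b)$ count the pairs of column indices with $j-j'=b$. There are two kinds of pairs of cells that can form an inversion.

- Pairs with $a-b=e$. These count for $T^0$ if $a>0$, and for $T^1$ if $b\ge0$.
- Pairs with $a-b=e-1$. These count for $T^0$ if $a<0$, and for $T^1$ if $b\le0$.

The contribution of the two rectangles to $\sigma$ is therefore
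$$\sum_{a=0}^{e-1}f(a)g(a-e+1)-\sum_{a=1}^{e-1}f(a)g(a-e),$$
which equals
$$f(0)g(0)-\sum_{a=1}^{e-1}\big(f(0)-f(a)\big)\big(g(a-e+1)-g(a-e)\big).\tag{17}$$
For $a\ge0$ and $b\le0$ we have
$$f(a)=\max(0,\min(r-a,r')),\qquad g(b)=\max(0,\min(s,s'+b)).$$
So every product in the sum in (17) is nonnegative. The contribution is thus at most $f(0)g(0)=\min(r,r')\min(s,s')$, with equality if $e=1$.

Put $A=\max(0,r-r')$ and $B=\max(0,s'-s)$. The pair is far exactly when $e\ge A+B+2$. In that case the product with $a=e-B-1$ is positive, so the inequality is strict.

By Theorem 1, $M_R$ is the LLT polynomial of the tuple with shapes $R$ and empty core. All its pairs reduce to $e=1$, so it attains the upper bound for $\sigma$. Since $G_\beta=q^cM_R$, the tuple $\beta$ attains the bound too. Hence it has no far pair. ∎
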